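\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hscale=0.72,vscale=0.78,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
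\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\nvol}{\widehat{vol}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fut}{Fut}

\title[Weighted volumes under finite morphisms]{Weighted Volumes and K\"ahler--Ricci Solitons under Finite Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the finite degree formula for weighted volumes of log Fano fibration germs under arbitrary finite crepant morphisms. We also show that the existence of K\"ahler--Ricci solitons, and of K\"ahler--Einstein metrics, on log Fano pairs is invariant under such morphisms. No Galois hypothesis is needed.
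\end{abstract}
\maketitle

\section{Introduction}

The weighted volume of a Fano fibration germ was introduced by Sun and Zhang \cite{SZ24} as the algebraic counterpart of the Gaussian density of a K\"ahler--Ricci shrinker (see also \cite{Oda25}). It interpolates between two older invariants. When the fibration is the identity map, it is a constant multiple of Li's local volume of a klt singularity \cite{Li18}. When the base is a point, it encodes the $H$-invariant, which governs the K\"ahler--Ricci flow on a Fano manifold \cite{DS20, HL24, BLXZ23}.

A basic tool in the first case is the finite degree formula: a finite crepant morphism multiplies the local volume by its degree. This is due to Xu and Zhuang \cite{XZ21} for Galois morphisms and to Z.~Liu \cite{Liu26} in general. The Galois case rests on the uniqueness of the minimizing valuation, and that argument can be repeated in any setting where uniqueness is available. The general case cannot be reduced to it, because the crepant boundary on a Galois closure need not be effective (Example \ref{ex:closure}).

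In this paper we establish the formula for all log Fano fibration germs and all finite crepant morphisms. We work over $\bC$.

\begin{theorem}\label{thm:degree}
Let $\pi:(X,D)\to (Y,B)$ be a finite crepant morphism of log Fano fibration germs (see Definition \ref{defn:crepant}). Then the weighted volumes satisfy
\[
\bW(X,D)=\deg(\pi)\cdot \bW(Y,B).
\]
\end{theorem}

Our second result concerns canonical metrics. A metric can be pulled back along $\pi$, but without a group of deck transformations there is no evident way to push one down. Existence nevertheless passes in both directions.

\begin{theorem}\label{thm:soliton}
Let $\pi:(X,D)\to (Y,B)$ be a finite crepant morphism of log Fano pairs.
\begin{enumerate}
\item $(X,D)$ admits a K\"ahler--Ricci soliton if and only if $(Y,B)$ does.
\item $(X,D)$ admits a K\"ahler--Einstein metric if and only if $(Y,B)$ does. Equivalently, one pair is K-polystable exactly when the other is.
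\end{enumerate}
\end{theorem}

Note that Liu and Zhu \cite[Theorem 1.2]{LZ22} proved part (2) when $\pi$ is Galois. For general $\pi$ they proved the analogous statement for K-semistability, one direction of which is due to Fujita \cite{Fuj19}. The ``if'' directions of Theorem \ref{thm:soliton} are obtained by pulling back metrics, as in \cite{LZ22}. The new content is the descent, for which we take the trace of a vector field.

We deduce Theorem \ref{thm:degree} from the following formula, which recovers every weighted volume from local volumes of klt singularities.

\begin{theorem}\label{thm:limit}
Let $(X,D)\to Z\ni o$ be a log Fano fibration germ of dimension $n$, and let $l$ be a sufficiently divisible positive integer. For $M\geq 1$, let $o_M\in (C_M,D_M)$ be the vertex over $o$ of the relative affine cone over $(X,D)\times\bP^M$, polarized by $l$ times the anti-log-canonical class. Then the sequence
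\[
\frac{l\cdot M!}{(n+M)!\,(M+1)^M}\cdot \nvol(o_M,C_M,D_M)
\]
is non-increasing and converges to $\bW(X,D)$.
\end{theorem}

The idea of multiplying by a large projective space comes from Apostolov, Lahdili, and Legendre \cite{ALL24}, who used it to produce Calabi--Yau cones from compact K\"ahler--Ricci solitons. Theorem \ref{thm:limit} assumes no stability, and its proof uses neither existence nor uniqueness of a minimizer of the weighted volume.

As applications, we compare minimizers and bound the degrees of covers.

\begin{cor}\label{cor:min}
Let $\pi$ be as in Theorem \ref{thm:degree}.
\begin{enumerate}
\item If a quasi-monomial valuation $v$ computes $\bW(Y,B)$, then $v$ has exactly one extension to $\bC(X)$, and this extension computes $\bW(X,D)$.
\item Suppose that $\pi$ is equivariant for a torus $\bT$, and that $\xi\in N(\bT)_\bR$ is such that $\wt_\xi$ is centered over the marked point. Then $\wt_\xi$ computes $\bW(X,D)$ if and only if it computes $\bW(Y,B)$.
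\end{enumerate}
\end{cor}

\begin{cor}\label{cor:bound}
Let $g:(Y,B)\to Z\ni o$ be a log Fano fibration germ of dimension $n$. Every finite crepant morphism $\pi$ from a log Fano fibration germ onto $(Y,B)$ satisfies $\deg(\pi)\cdot\bW(Y,B)\leq e^n$. In particular, if $Z$ is a curve and $g^*(o)$ is divisible by $\mu$ as a Weil divisor, then $\mu\cdot \bW(Y,B)\leq e^n$.
\end{cor}

The paper is arranged as follows. Section \ref{sec:prelim} reviews weighted volumes, local volumes and solitons, and states the results that we quote. In Section \ref{sec:val} we study valuations on cones, extensions of valuations, and descent of torus actions. Section \ref{sec:proofs} contains the proofs of Theorems \ref{thm:degree}, \ref{thm:soliton} and \ref{thm:limit}. The two corollaries are proved in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

Boundaries are effective $\bQ$-divisors. Valuations are real valued and trivial on $\bC$. We write $A_{(X,D)}(v)$, or simply $A(v)$, for the log discrepancy. It is lower semicontinuous, and it is the supremum of its values on the quasi-monomial retractions of $v$ \cite{JM12, BdFFU15}.

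\subsection{Fano fibrations and weighted volumes}

\begin{defn}\label{defn:crepant}
A \emph{log Fano fibration germ} $f:(X,D)\to Z\ni o$ consists of a klt pair $(X,D)$, a projective morphism $f$ to an affine variety with $f_*\cO_X=\cO_Z$, and a closed point $o\in Z$, such that $L:=-(K_X+D)$ is $f$-ample. When $Z$ is a point, this is a \emph{log Fano pair}.

A \emph{finite crepant morphism} from $(X,D)\to Z'\ni o'$ to $(Y,B)\to Z\ni o$ is a finite surjective morphism $\pi:X\to Y$ with $K_X+D=\pi^*(K_Y+B)$, such that $o'$ is the only preimage of $o$ under the induced finite morphism $Z'\to Z$.
\end{defn}

The condition on $o'$ can always be arranged by passing to an \'etale neighborhood of $o$ and choosing a component.

Let $n=\dim X$. Fix $l>0$ such that $lL$ is Cartier and
\[
R:=\bigoplus_{k\in l\bZ_{\geq 0}}R_k,\qquad R_k:=H^0(X,kL),
\]
is generated by $R_l$ over $R_0=\cO(Z)$. The index $k$ always runs over multiples of $l$. Let $\Val_{X,o}$ be the set of valuations of $\bC(X)$ with finite log discrepancy and with center in $f^{-1}(o)$. If $Z$ is a point, it includes the trivial valuation. We evaluate $v\in\Val_{X,o}$ on sections by trivializing $lL$ at the center of $v$, and we put $\cF_v^\lambda R_k:=\{s\in R_k\mid v(s)\geq\lambda\}$.

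The following lemma is standard.

\begin{lemma}\label{lem:V}
Let $v\in \Val_{X,o}$. There is a constant $C$ with $\dim R_k/\cF_v^\lambda R_k\leq C(1+k+\lambda)^n$ for all $k$ and all $\lambda\geq0$. Moreover, the limit
\[
V_v(x):=\lim_{k\to\infty}k^{-n}\dim R_k/\cF_v^{kx}R_k
\]
exists for all $x>0$ outside a countable set.
\end{lemma}

\begin{proof}
Embed $Z\subset\bA^p$ with $o$ at the origin. Generators of $R_l$ give an embedding $X\subset \bP^q\times\bA^p$. Let $\overline X$ be the closure of $X$ in $\bP^q\times\bP^p$, and choose $\epsilon>0$ with $v(\fm_o)\geq \epsilon$. For any integer $j\geq\lambda/\epsilon$, the quotient $R_k/\cF_v^\lambda R_k$ is spanned by the restrictions to $\overline X$ of forms of bidegree $(k/l,j)$. This gives the bound.

Now take $j=ak$ for a fixed positive integer $a$. For $x\leq a\epsilon$, the dimension in question is the codimension of $\cF_v^{kx}$ in a graded piece of a homogeneous coordinate ring of $\overline X$. The filtration is linearly bounded because $A(v)<\infty$. So the limit exists for all but countably many such $x$, by the convergence of the weight measures of a filtration \cite{BC11, BHJ17}.
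\end{proof}

\begin{defn}[\cite{SZ24}]
Let $\mu_v$ be the measure on $[0,\infty)$ with distribution function $V_v$. The \emph{weighted volume} of $v$ is
\[
\bW(v):=\int e^{A(v)-x}\,d\mu_v(x)=\int_0^\infty e^{A(v)-x}\,V_v(x)\,dx .
\]
The \emph{weighted volume} of the germ is $\bW(X,D):=\inf_{v\in\Val_{X,o}}\bW(v)$.
\end{defn}

For a log Fano pair, $\log\big(n!\,\bW(v)/L^n\big)$ is the functional $\tilde\beta(v)$ minimized in \cite{HL24, BLXZ23}. Since $L^n$ is multiplied by $\deg(\pi)$, Theorem \ref{thm:degree} says in this case that $\inf\tilde\beta$ is unchanged by finite crepant morphisms.

\subsection{Local volumes}

Let $x\in (X,D)$ be a closed point of a klt pair of dimension $n$. For a valuation $u$ centered at $x$, put $\fa_\lambda(u)=\{h\in\cO_{X,x}\mid u(h)\geq\lambda\}$ and
\[
\vol(u)=\lim_{\lambda\to\infty}\frac{\dim \cO_{X,x}/\fa_\lambda(u)}{\lambda^n/n!}.
\]
The \emph{local volume} $\nvol(x,X,D)$ is the infimum of $A(u)^n\vol(u)$ over all such $u$ with $A(u)<\infty$.

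\begin{theorem}\label{thm:local}
With this notation, the following hold.
\begin{enumerate}
\item \cite{Li18, LX19} We have $0<\nvol(x,X,D)\leq n^n$.
\item \cite{Blu18, Xu20, XZ21} The infimum is attained by a quasi-monomial valuation, and the minimizer is unique up to scaling.
\item \cite{Liu26} If $\pi:(X,D)\to(Y,B)$ is a finite surjective morphism of klt pairs with $K_X+D=\pi^*(K_Y+B)$ and $\pi^{-1}(y)=\{x\}$, then
\[
\nvol(x,X,D)=\deg(\pi)\cdot\nvol(y,Y,B).
\]
\end{enumerate}
\end{theorem}

\subsection{Solitons and K-polystability}

If a torus $\bT$ acts on $X$ and $\xi\in N(\bT)_\bR$, then $\wt_\xi$ denotes the $\bT$-invariant valuation that takes the value $\langle\chi,\xi\rangle$ on nonzero rational functions of weight $\chi$. It is quasi-monomial.

Let $(X,D)$ be a log Fano pair with a $\bT$-action. A \emph{K\"ahler--Ricci soliton} with vector $\xi$ is understood in the weak sense of \cite{BWN14, HL23}. It is a bounded plurisubharmonic metric $\varphi$ on $L$, invariant under the compact torus generated by $\xi$, such that
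\begin{equation}\label{eq:soliton}
e^{-\langle m_\varphi,\xi\rangle}(dd^c\varphi)^n=c\cdot e^{-\varphi}
\end{equation}
for some $c>0$. Here $m_\varphi$ is the moment map, and $e^{-\varphi}$ is the measure on $X$ attached to $\varphi$ and $D$. For $\xi=0$ this is a K\"ahler--Einstein metric.

A test configuration $(\cX,\cD)\to\bA^1$ of $(X,D)$ is \emph{special} if $(\cX,\cD+\cX_0)$ is plt and it is polarized by $-(K_\cX+\cD)$. It is then determined by the valuation $\ord_{\cX_0}|_{\bC(X)}$ through the Rees construction \cite{BHJ17}. It is a product exactly when this valuation is $\wt_\zeta$ for a one-parameter subgroup $\zeta$ of $\Aut(X,D)$.

Suppose that $(\cX,\cD)$ is special and $\bT$-equivariant. Let $\mathrm{DH}$ be the Duistermaat--Heckman measure of the action of $\bT\times\bG_m$ on $-(K_{\cX_0}+\cD_0)$, with its canonical linearization. Up to a nonzero factor, the \emph{modified Futaki invariant} is
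\begin{equation}\label{eq:fut}
\Fut_\xi(\cX,\cD)=\int y\, e^{-\langle\chi,\xi\rangle}\,d\mathrm{DH}(\chi,y).
\end{equation}

\begin{theorem}\label{thm:ytd}
Let $(X,D)$ be a log Fano pair.
\begin{enumerate}
\item \cite{HL24, BLXZ23} Exactly one valuation computes $\bW(X,D)$, and it is quasi-monomial (possibly trivial).
\item \cite{BWN14, HL23, HL24, BLXZ23} Let a torus $\bT$ act on $(X,D)$, and let $\xi\in N(\bT)_\bR$. There is a K\"ahler--Ricci soliton with vector $\xi$ if and only if $\wt_\xi$ computes $\bW(X,D)$ and every $\bT$-equivariant special test configuration with $\Fut_\xi=0$ is a product.
\item \cite{LXZ22} There is a K\"ahler--Einstein metric if and only if $(X,D)$ is K-polystable.
\end{enumerate}
\end{theorem}

\section{Valuations on cones and on finite covers}\label{sec:val}

\subsection{Cones over Fano fibrations}

We first fix notation. Let $(X,D)\to Z\ni o$ be a log Fano fibration germ of dimension $n$. For $M\geq1$, put
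\[
N:=n+M+1,\qquad c_M:=\frac{(n+M)!\,(M+1)^M}{l\cdot M!},\qquad P_k:=H^0\big(\bP^M,\cO(k(M+1))\big).
\]
The cone in Theorem \ref{thm:limit} is $C_M=\Spec\bigoplus_k R_k\otimes P_k$. It has dimension $N$ and contains $Z$ in codimension at least two. The complement $C_M\setminus Z$ is a $\bG_m$-bundle over $X\times\bP^M$, and $D_M$ is the closure of the pullback of $D$ to it. The vertex $o_M$ is the point $o\in Z$.

Let $\widetilde C\to C_M$ be the total space of the associated line bundle. Let $E$ be its zero section and $\widetilde D$ the pullback of $D$. Then $E$ is the only exceptional divisor, and
\begin{equation}\label{eq:cone}
K_{\widetilde C}+\widetilde D+\left(1-\tfrac1l\right)E\sim_\bQ0 .
\end{equation}
Hence $(C_M,D_M)$ is klt, and $E$ has log discrepancy $1/l$.

For $v\in\Val_{X,o}$ and $t>0$, define
\[
u_{v,t}\Big(\sum_{k,i}s_{k,i}\otimes p_{k,i}\Big):=\min_{k,i}\,\big(v(s_{k,i})+tk\big),
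\]
where $s_{k,i}\in R_k$ and $(p_{k,i})_i$ is a basis of $P_k$. This is the Gauss extension of $v$ with weight $0$ on affine coordinates of $\bP^M$ and weight $lt$ on a local equation of $E$. It is a valuation centered at $o_M$. By \eqref{eq:cone},
\begin{equation}\label{eq:A}
A(u_{v,t})\leq A(v)+t,\quad\text{with equality if $v$ is quasi-monomial.}
\end{equation}
Indeed, for quasi-monomial $v$ this is a computation on a log resolution of $(X,D)$. The inequality in general follows by approximating $v$ by its retractions and using lower semicontinuity.

For $v\in\Val_{X,o}$ with $A(v)<N$, we set
\[
\bW_N(v):=\int\Big(1+\frac{x-A(v)}{N}\Big)^{-N}d\mu_v(x).
\]
This is finite by Lemma \ref{lem:V}. The volume computation below is a relative version of one in \cite{Li17}.

\begin{prop}\label{prop:cone}
Let $v\in\Val_{X,o}$ with $A(v)<N$, and let $t=N-A(v)$. Then
\begin{equation}\label{eq:vol}
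N^N\vol(u_{v,t})=c_M\bW_N(v).
\end{equation}
Moreover,
\[
\nvol(o_M,C_M,D_M)=c_M\cdot\inf\{\bW_N(v)\mid v\in\Val_{X,o},\ A(v)<N\}.
\]
\end{prop}

\begin{proof}
The colength of $\fa_\lambda(u_{v,t})$ equals
\[
\sum_{k<\lambda/t}\dim \big(R_k/\cF_v^{\lambda-tk}R_k\big)\cdot\dim P_k .
\]
By Lemma \ref{lem:V}, the summands are $O(\lambda^{N-1})$ uniformly in $k$. Suppose that $k/\lambda\to y\in(0,1/t)$ and that $1/y-t$ is a continuity point of the monotone function $V_v$. Then the summand divided by $\lambda^{N-1}$ tends to $y^{N-1}V_v(1/y-t)(M+1)^M/M!$. Since $k$ runs over multiples of $l$, dominated convergence gives
\[
\vol(u_{v,t})=Nc_M\int_0^{1/t}y^{N-1}V_v(1/y-t)\,dy=Nc_M\int_0^\infty\frac{V_v(x)\,dx}{(x+t)^{N+1}}=c_M\int\frac{d\mu_v(x)}{(x+t)^{N}} .
\]
Substituting $t=N-A(v)$ proves \eqref{eq:vol}. Together with \eqref{eq:A}, this shows that
\[
\nvol(o_M,C_M,D_M)\leq c_M\bW_N(v).
\]

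For the reverse inequality, let $u$ be the minimizer at $o_M$, scaled so that $A(u)=N$. By Theorem \ref{thm:local}(2), it is quasi-monomial and invariant under $\bG_m\times\mathrm{SL}_{M+1}$. Its restriction $v$ to $\bC(X)$ is therefore quasi-monomial, and it is centered in $f^{-1}(o)$.

Each $P_k$ is an irreducible representation of $\mathrm{SL}_{M+1}$. Thus every valuation ideal of $u$ has the form $\bigoplus_k I_k\otimes P_k$ with $I_k\subset R_k$. In particular, $u(s\otimes p)$ does not depend on $p\neq 0$, and
\[
u\Big(\sum s_{k,i}\otimes p_{k,i}\Big)=\min_{k,i} u(s_{k,i}\otimes p_{k,i}).
\]
Choose $s_0\in R_l$ with $v(s_0)=0$ and a nonzero $p_0\in P_l$. Put $t:=u(s_0\otimes p_0)/l>0$. For $s\in R_k$ we have
\[
u\big(s\otimes p_0^{k/l}\big)=v\big(s/s_0^{k/l}\big)+tk=v(s)+tk.
\]
So $u=u_{v,t}$, and $t=N-A(v)$ by \eqref{eq:A}. Now \eqref{eq:vol} gives $\nvol(o_M,C_M,D_M)=c_M\bW_N(v)$.
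\end{proof}

\begin{remark}\label{rem:pos}
Local volumes are positive, so the proposition shows that $\mu_v\neq0$ for every $v\in\Val_{X,o}$. Hence $V_v(x)>0$ for $x\gg0$.
\end{remark}

\begin{example}
Let $X=Z=\bA^1$, $D=0$ and $l=1$. Then $C_M$ is the quotient of $\bA^{M+2}$ by a cyclic group of order $M+1$ acting freely in codimension one. Its local volume is $(M+2)^{M+2}/(M+1)$, while $c_M=(M+1)^{M+1}$. The ratio is $\big(1+\frac1{M+1}\big)^{M+2}$, which decreases to $\bW(\bA^1,0)=e$.
\end{example}

\subsection{Extensions of valuations}

For the rest of this section, $\pi:(X,D)\to(Y,B)$ is a finite crepant morphism of degree $d$. We choose $l$ for both pairs and write $R^Y\subset R^X$ for the two rings. Then $R^X$ is a finite torsion-free $R^Y$-module of rank $d$.

Suppose that a prime divisor on $X$ has ramification index $r$ over a prime divisor with coefficient $b$ in $B$. Its coefficient in $D$ is then
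\begin{equation}\label{eq:coeff}
1-r(1-b).
\end{equation}
As $D\geq 0$, the branch divisor of $\pi$ lies in $\Supp B$.

\begin{example}\label{ex:closure}
Let $\pi:\bP^1\to\bP^1$ be the map $z\mapsto z^2(z-1)^3$. It is branched over $0$, $\infty$ and $c=\pi(2/5)$. Put $B=\frac23[0]+\frac45[\infty]+\frac12[c]$, which has degree $59/30<2$. The crepant boundary on the source is $D=\frac13[0]+\frac12(p_1+p_2+p_3)$, where the $p_i$ are the unramified points over $c$. So $\pi$ is a finite crepant morphism of log Fano pairs. Its Galois closure has ramification index $6$ over $0$, where the coefficient \eqref{eq:coeff} equals $-1$.
\end{example}

The argument for strict inequality in the next proposition is modeled on the comparison of volumes of valuations in \cite{LX20}.

\begin{prop}\label{prop:ext}
Let $v\in\Val_{Y,o}$ be quasi-monomial, and let $v'$ be an extension of $v$ to $\bC(X)$. Then $v'\in\Val_{X,o'}$ and $\bW(v')\leq d\cdot\bW(v)$. Equality holds if and only if $v'$ is the only extension of $v$.
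\end{prop}

\begin{proof}
Let $v_1=v',v_2,\dots,v_q$ be the distinct extensions. They are quasi-monomial and centered over $o'$. A monomial transcendence basis for $v$ is also one for each $v_i$. Computing log discrepancies with the associated logarithmic volume form gives $A_{(X,D)}(v_i)=A_{(Y,B)}(v)$, as in \cite[Proposition 5.20]{KM98}. So it remains to compare $V_{v_1}$ with $d\cdot V_v$.

Choose $s_0\in R^Y_l$ with $v(s_0)=0$, and regard sections as rational functions by dividing by powers of $s_0$. Put $\nu=\min_i v_i$. Define $\cF_\nu$ and $V_\nu$ by the same formulas as for a valuation. Extending $v$ to a Galois closure, we see that
\begin{equation}\label{eq:trace}
v(\Tr\phi)\geq\nu(\phi)\qquad\text{for all }\phi\in\bC(X).
\end{equation}

Pick a basis $e_1,\dots,e_d$ of $\bC(X)$ over $\bC(Y)$ contained in some $R^X_{k_1}$. The coefficients of $\phi=\sum a_je_j$ are $a_j=\Tr(\phi e_j^*)$, where $(e_j^*)$ is the dual basis. Hence \eqref{eq:trace} gives a constant $c$ with
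\[
\Big|\nu\Big(\sum_j a_je_j\Big)-\min_jv(a_j)\Big|\leq c
\]
whenever the $a_j\in\bC(Y)$ are not all zero. Since $R^X$ is finite over $R^Y$, there is a nonzero $h\in R^Y_{k_0}$ such that, for all $k\geq k_1$,
\[
\bigoplus_j R^Y_{k-k_1}e_j\subset R^X_k\subset h^{-1}\bigoplus_jR^Y_{k+k_0-k_1}e_j .
\]
It follows that
\[
d\cdot\dim \frac{R^Y_{k-k_1}}{\cF_v^{\lambda-c}}\;\leq\;\dim \frac{R^X_k}{\cF_\nu^\lambda}\;\leq\; d\cdot\dim \frac{R^Y_{k+k_0-k_1}}{\cF_v^{\lambda+c+v(h)}} .
\]
Thus $V_\nu$ exists and equals $d\cdot V_v$ almost everywhere. Since $\cF_\nu\subset\cF_{v_1}$, we obtain $\bW(v_1)\leq d\cdot\bW(v)$, with equality if $q=1$.

Now suppose $q\geq2$. We claim that $v_1(s)>v_2(s)$ for some nonzero $s\in R^X_{k_2}$ with $k_2>0$. Otherwise $v_2\geq v_1$ on all homogeneous elements. Each such element divides its norm in $R^X$, and $v_1$ and $v_2$ agree on the norm. This would force $v_1=v_2$, so the claim holds.

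Write $v_1(s)=k_2\alpha$ and $v_2(s)=k_2\beta$. By Remark \ref{rem:pos}, there is $y_0>0$ such that $V_{v_2}(y)>0$ for $y>y_0$. Choose an integer $p$ with $p(\alpha-\beta)>y_0$. For $y_0<y<p(\alpha-\beta)$, put $x=(p\beta+y)/(p+1)$. If $k=(p+1)jk_2$, then multiplication by $s^{pj}$ gives an injection
\[
R^X_{jk_2}\big/\cF_{v_2}^{jk_2y}R^X_{jk_2}\hookrightarrow \cF_{v_1}^{kx}R^X_k\big/\big(\cF_{v_1}^{kx}R^X_k\cap\cF_{v_2}^{kx}R^X_k\big).
\]
The target is a quotient of $\cF_{v_1}^{kx}R^X_k/\cF_\nu^{kx}R^X_k$. Letting $j\to\infty$, we get
\[
V_\nu(x)-V_{v_1}(x)\geq(p+1)^{-n}V_{v_2}(y)>0
\]
for almost all $x$ in an interval. Hence $\bW(v_1)<d\cdot \bW(v)$.
\end{proof}

\subsection{Torus actions}

In this subsection, $(X,D)$ and $(Y,B)$ are log Fano pairs.

\begin{lemma}\label{lem:lift}
Any action of a torus $\bT$ on $(Y,B)$ lifts to $(X,D)$ after an isogeny of $\bT$.
\end{lemma}

\begin{proof}
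The open set $U=Y_{\rm reg}\setminus\Supp B$ is $\bT$-invariant, and $U':=\pi^{-1}(U)\to U$ is \'etale by purity. Compose the action with the $d!$-th power map of $\bT$. Then the image of $\pi_1(\bT)$ in $\pi_1(U)$ has trivial monodromy on $U'$. So the morphism $\bT\times U'\to U$ lifts uniquely to a morphism $\bT\times U'\to U'$ that is the identity on $\{1\}\times U'$. By uniqueness, this lift is an action. It extends to $X$, which is the normalization of $Y$ in $\bC(X)$, and it preserves $D$ by \eqref{eq:coeff}.
\end{proof}

A torus acting on $X$ need not respect the fibers of $\pi$, so there is no direct converse. The following statement is a substitute.

\begin{prop}\label{prop:descent}
Let $v$ be a valuation of $\bC(Y)$ with a unique extension $v'$ to $\bC(X)$. Suppose that $v'=\wt_\xi$, where $\xi\in N(\bT)_\bR$ for a torus $\bT$ acting on $(X,D)$. Then $v=\wt_\eta$ for some torus acting on $(Y,B)$ and some vector $\eta$. If $v$ is $\bZ$-valued, then $\eta$ can be taken to be a one-parameter subgroup.
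\end{prop}

\begin{proof}
Grouping the weight spaces of $\bT$ by the value of $v'$ gives a ring grading $R^X=\bigoplus_{k,\lambda}R^X_{k,\lambda}$, with $\lambda\in\bR$, such that $\cF_{v'}^\lambda R^X_k=\bigoplus_{\lambda'\geq\lambda}R^X_{k,\lambda'}$. Let $\partial$ be the derivation of $R^X$ that acts as multiplication by $\lambda$ on $R^X_{k,\lambda}$. Since $Y$ is normal, the trace is an $R^Y$-linear map $R^X\to R^Y$ preserving the degree $k$. Therefore
\[
\delta:=\tfrac1d\Tr\circ\,\partial|_{R^Y}
\]
is a derivation of $R^Y$ that preserves each $R^Y_k$.

Let $s\in R^Y_k$ with $v(s)=\lambda$. Then $v'(\partial s-\lambda s)>\lambda$. Because $v'$ is the only extension of $v$, inequality \eqref{eq:trace} yields
\[
v(\delta s-\lambda s)=v\big(\Tr(\partial s-\lambda s)\big)>\lambda .
\]
Thus $\delta$ preserves the filtration $\cF_v$ of the finite-dimensional space $R^Y_k$, and it acts on the graded piece of level $\lambda$ by the scalar $\lambda$. These scalars are distinct. So $\delta$ is diagonalizable, and its eigenspaces $R^Y_{k,\lambda}$ split $\cF_v$.

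By the Leibniz rule, the eigenspaces form a ring grading. The eigenvalues generate a finitely generated subgroup $\Gamma\subset\bR$, since $R^Y$ is a finitely generated algebra. Hence the torus $\mathrm{Hom}(\Gamma,\bG_m)$ acts on $Y$, and $v=\wt_\eta$, where $\eta$ is the inclusion $\Gamma\to\bR$. If $\Gamma\subset\bZ$, then $\eta$ is a one-parameter subgroup.

It remains to show that this torus preserves each component $B_i$ of $B$. Equivalently, $\delta$ must preserve the homogeneous ideal of $B_i$. Let $s\in R^Y_k$ vanish along $B_i$, and let $G\subset X$ be a prime divisor over $B_i$. There are two cases.
\begin{itemize}
\item If $\pi$ is ramified along $G$, then $\ord_G(s)\geq 2$, and so $\ord_G(\partial s)\geq1$.
\item If $\pi$ is unramified along $G$, then $G$ is a component of $D$ by \eqref{eq:coeff}. It is therefore $\bT$-invariant, and again $\ord_G(\partial s)\geq1$.
\end{itemize}
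So $\partial s$ vanishes along every prime divisor over $B_i$. Applying \eqref{eq:trace} to the valuation $\ord_{B_i}$, we conclude that $\delta s$ vanishes along $B_i$.
\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Proposition \ref{prop:cone}, the $M$-th term of the sequence is
\[
w_N:=\inf\{\bW_N(v)\mid v\in\Val_{X,o},\ A(v)<N\},\qquad N=n+M+1.
\]
For fixed $y\in\bR$, the function $N\mapsto(1+y/N)^{-N}$ is non-increasing for $N>\max\{0,-y\}$, and it tends to $e^{-y}$. So whenever $A(v)<N$ we have $\bW_N(v)\geq \bW_{N+1}(v)\geq\bW(v)$. It follows that
\[
w_N\geq w_{N+1}\geq\bW(X,D).
\]
On the other hand, for each fixed $v\in \Val_{X,o}$, dominated convergence gives $\bW_N(v)\to\bW(v)$. Hence $\lim w_N\leq\bW(v)$. Taking the infimum over $v$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
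Use the same $l$ for both germs, and denote the two cones by $(C^X_M,D_M)$ and $(C^Y_M,B_M)$. The finite morphism $\pi\times\mathrm{id}_{\bP^M}$ pulls back one polarization to the other. So it induces a finite surjective morphism $\pi_M:C^X_M\to C^Y_M$.

Over $C_M^Y\setminus Z$, this morphism is the base change of $\pi\times\mathrm{id}_{\bP^M}$ by a $\bG_m$-bundle. Since $Z$ has codimension at least two, $\pi_M$ is crepant of degree $\deg(\pi)$. The preimage of $Z$ is $Z'$, so the vertex $o_M'$ is the only preimage of $o_M$. Theorem \ref{thm:local}(3) now gives
\[
\nvol(o'_M,C^X_M,D_M)=\deg(\pi)\cdot\nvol(o_M,C^Y_M,B_M).
\]
Divide by $c_M$, let $M\to\infty$, and apply Theorem \ref{thm:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:soliton}]
(1) We begin with the ``if'' direction. Let $\varphi$ be a soliton on $(Y,B)$ with vector $\eta$. By Lemma \ref{lem:lift}, $\eta$ lifts to $(X,D)$. The metric $\pi^*\varphi$ is bounded and plurisubharmonic, and it satisfies \eqref{eq:soliton} over $Y_{\rm reg}\setminus\Supp B$, where $\pi$ is \'etale. Neither side of \eqref{eq:soliton} charges proper subvarieties, so $\pi^*\varphi$ is a soliton.

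For the ``only if'' direction, suppose that $(X,D)$ has a soliton with vector $\xi$. We check the two conditions of Theorem \ref{thm:ytd}(2) for $(Y,B)$.

\smallskip
\emph{Step 1: the minimizer on $Y$ comes from a torus.} Let $v$ be the valuation computing $\bW(Y,B)$, and let $v'$ be an extension of $v$. By Theorem \ref{thm:degree} and Proposition \ref{prop:ext},
\begin{equation}\label{eq:chain}
\bW(X,D)\leq\bW(v')\leq\deg(\pi)\cdot\bW(v)=\bW(X,D).
\end{equation}
So $v'$ is the only extension of $v$, and it computes $\bW(X,D)$. Theorem \ref{thm:ytd} gives $v'=\wt_\xi$. By Proposition \ref{prop:descent}, $v=\wt_\eta$, where $\eta\in N(\bT)_\bR$ for a torus $\bT$ acting on $(Y,B)$.

\smallskip
\emph{Step 2: $(X,D)$ has a soliton with vector $\eta$.} After an isogeny, $\bT$ acts on $(X,D)$ and $\pi$ is equivariant. The valuation $\wt_\eta$ on $X$ extends $v$, so it equals $v'$. Thus $\xi$ and $\eta$ define two ring gradings of $R^X$ that split the same filtration $\cF_{v'}$.

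Each grading identifies $R^X$ with the associated graded ring of $\cF_{v'}$. Composing the two identifications gives an automorphism $\sigma$ of $R^X$ that preserves the degree $k$ and carries the first grading to the second. The ideal of a component of $D$ is homogeneous for both gradings, so both identifications send it to its initial ideal. Hence $\sigma$ induces an automorphism of $(X,D)$, which conjugates $\xi$ to $\eta$. Transporting the soliton by this automorphism proves the claim.

\smallskip
\emph{Step 3: test configurations.} Let $(\cY,\cB)$ be a $\bT$-equivariant special test configuration of $(Y,B)$ with $\Fut_\eta(\cY,\cB)=0$. Put $w=\ord_{\cY_0}|_{\bC(Y)}$. We must show that $w$ is induced by a one-parameter subgroup of $\Aut(Y,B)$.

Let $(\cY',\cB')$ be the base change by $t\mapsto t^r$. It is again special with $\Fut_\eta=0$, and its valuation is $rw$. Let $\Pi:\cX\to\cY'$ be the normalization of $\cY'$ in $\bC(X)(t)$, and let $\cD$ be the closure of $D\times\bG_m$. The action of $\bT\times\bG_m$ lifts to $\cX$. For sufficiently divisible $r$, the fiber $\cX_0$ is reduced by Abhyankar's lemma, and
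\[
K_\cX+\cD+\cX_0=\Pi^*(K_{\cY'}+\cB'+\cY'_0).
\]
By \cite[Proposition 5.20]{KM98}, the pair $(\cX,\cD+\cX_0)$ is plt. As $\cX_0$ is connected, it is irreducible by \cite[Proposition 5.51]{KM98}. So $(\cX,\cD)$ is a $\bT$-equivariant special test configuration of $(X,D)$.

The morphism $\cX_0\to\cY'_0$ is finite, equivariant and crepant, of degree $\deg(\pi)$. The two Duistermaat--Heckman measures in \eqref{eq:fut} therefore differ by the factor $\deg(\pi)$, and so $\Fut_\eta(\cX,\cD)=0$. By Step 2 and Theorem \ref{thm:ytd}(2), $(\cX,\cD)$ is a product. Thus $\ord_{\cX_0}|_{\bC(X)}=\wt_\zeta$ for a one-parameter subgroup $\zeta$ of $\Aut(X,D)$.

Now let $w'$ be any extension of $w$ to $\bC(X)$. The Gauss extension of $rw'$ with weight $1$ on $t$ extends $\ord_{\cY'_0}$. Since $\cX_0$ is irreducible and reduced, it must equal $\ord_{\cX_0}$. So $w$ has the unique extension $\wt_{\zeta/r}$. As $w$ is $\bZ$-valued, Proposition \ref{prop:descent} shows that it is induced by a one-parameter subgroup of $\Aut(Y,B)$. Hence $(\cY,\cB)$ is a product.

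By Theorem \ref{thm:ytd}(2), $(Y,B)$ has a soliton with vector $\eta$.

\smallskip
(2) The pullback of a soliton with vector zero has vector zero. Conversely, if $\xi=0$ in Step 1, then $v'$ and $v$ are trivial, so we may take $\eta=0$. The statement about K-polystability follows from Theorem \ref{thm:ytd}(3).
\end{proof}

\begin{remark}
Theorem \ref{thm:soliton} is proved for projective pairs only, because it relies on Theorem \ref{thm:ytd}. We do not prove the corresponding existence statement for noncompact shrinkers. In that setting our result is Corollary \ref{cor:min}.
\end{remark}

\section{Applications}\label{sec:appl}

\begin{proof}[Proof of Corollary \ref{cor:min}]
(1) The chain of inequalities \eqref{eq:chain} holds for germs as well. So the claim follows from the equality case of Proposition \ref{prop:ext}.

(2) We show that the valuation $\wt_\xi$ of $\bC(Y)$ has a unique extension. The connected group $\bT$ permutes the finitely many extensions, so each extension $v'$ is $\bT$-invariant. The field $\bC(X)^\bT$ is algebraic over $\bC(Y)^\bT$, so $v'$ is trivial on it.

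If $\phi\in\bC(X)$ has weight $\chi$, then its norm $\mathrm{Nm}(\phi)\in\bC(Y)$ has weight $d\chi$, where $d=\deg(\pi)$. The function $\phi^d/\mathrm{Nm}(\phi)$ is invariant, and hence $v'(\phi)=\langle\chi,\xi\rangle$. Thus $v'$ is the valuation $\wt_\xi$ of $\bC(X)$.

By Proposition \ref{prop:ext}, the weighted volume of $\wt_\xi$ on $X$ is $d$ times its weighted volume on $Y$. We conclude by Theorem \ref{thm:degree}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bound}]
Let $\pi:(X,D)\to(Y,B)$ be a finite crepant morphism, and let $x\in X$ be a closed point over $o'$. We recall the local-to-global comparison of \cite{SZ24}. Let $u$ be a valuation centered at $x$ with $A(u)=n$. Then $R^X_k/\cF_u^\lambda R^X_k$ injects into $\cO_{X,x}/\fa_\lambda(u)$. So $V_u(y)\leq\vol(u)y^n/n!$, and therefore $\bW(u)\leq e^n\vol(u)$. Taking the infimum over $u$, and using Theorems \ref{thm:degree} and \ref{thm:local}(1), we obtain
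\[
\deg(\pi)\cdot\bW(Y,B)=\bW(X,D)\leq e^n\cdot\frac{\nvol(x,X,D)}{n^n}\leq e^n .
\]

For the last assertion, shrink $Z$ so that $o$ is cut out by a function $z$. This does not change $\bW(Y,B)$. Let $Z'\to Z$ be the cover obtained by adjoining $z^{1/\mu}$, and let $X$ be the normalization of $Y\times_ZZ'$. It is irreducible, because $g$ has geometrically integral generic fiber. All multiplicities of $g^*(o)$ are divisible by $\mu$, so $\pi:X\to Y$ is \'etale in codimension one. Hence $(X,\pi^*B)\to(Y,B)$ is a finite crepant morphism of degree $\mu$, and the first assertion applies.
\end{proof}

\end{document}
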